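\documentclass{amsart}
\usepackage{amsmath,amssymb}
\input xy
\xyoption{all}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{C-groups of rank greater than $3n/4$ for the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the C-groups of rank $n-k$ for $S_n$, with arbitrary diagram, for every $k$ and every $n>4k$ with $n\geq 13$. They are obtained by inserting an arbitrary tree of transpositions into one of finitely many C-groups, of degree at most $\lfloor 9(k-1)/2\rfloor+1$. This bound is attained for every $k$, and the condition $n>4k$ is best possible for infinitely many $n$. We also show that the highest rank of a C-group for $A_n$ is $3n/4-O(1)$, and that it equals $\lfloor 3n/4\rfloor$ when $n\equiv 1\pmod 8$ and $n\geq 17$.
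\end{abstract}
\maketitle

\noindent \textbf{Math Subj. Class:} 52B11, 20B30, 20D06.

\section{Introduction}

In 2000, Whiston~\cite{Wh} proved that an independent subset of $S_n$ has at most $n-1$ elements. Two years later, Cameron and Cara~\cite{CC} found the sets of that size. It follows from their work that, for $n\geq 7$, the C-groups of rank $n-1$ for $S_n$ are those generated by the edges of a tree on $n$ points. Fernandes and Leemans~\cite{FL} settled the next rank: for $n\geq 9$, the C-groups of rank $n-2$ for $S_n$ form three families, and all of them give regular hypertopes. Independent generating sets of size $n-2$ were studied by Nguyen~\cite{Ng}.

More is known when the diagram is linear. A string C-group for $A_n$ has rank at most $(n-1)/2$ when $n\geq 12$~\cite{CFLM17}, and a similar bound holds for the other proper transitive subgroups of $S_n$~\cite{CFLM16}. In 2024, Cameron, Fernandes and Leemans~\cite{CFL} showed that all string C-groups of rank $n-k$ for $S_n$ with $n\geq 2k+3$ arise from those for $S_{2k+3}$. For arbitrary diagrams we know of no classification below rank $n-2$.

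Here we treat arbitrary diagrams and all $k$. Given a permutation group generated by involutions, call a point \emph{free} if every generator that moves it is a transposition. A \emph{core} is a transitive C-group with exactly one free point. A \emph{tree extension} of a core is obtained by replacing the free point, in the permutation representation graph, by any tree. Each edge of the tree is a new generator, and each edge that ended at the free point now ends at an arbitrarily chosen vertex of the tree. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq 13$ and $r=n-k>3n/4$. Let $\Gamma=(G,\{\rho_0,\ldots,\rho_{r-1}\})$ be a transitive group of degree $n$ generated by $r$ involutions. Then $\Gamma$ is a C-group if and only if it is a tree extension of a core. In that case $G=S_n$, the core is unique, and it has degree $m$ and rank $m-k$ for some
$$m\leq \left\lfloor \frac{9(k-1)}{2}\right\rfloor+1.$$
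Moreover, for $n\geq 9(k-1)$, whether $\Gamma$ gives a regular hypertope depends only on its core.
\end{theorem}

For $k=1$ the only core is a single point. For $k=2$ there are three cores, of degree $5$, and their tree extensions are the three families of~\cite{FL}. For $k=3$ the theorem reduces the classification for all $n\geq 13$ to degrees at most $10$. When $9\leq n\leq 12$, the inequality $r>3n/4$ means $k\leq 2$, so for $S_n$ these degrees are covered by~\cite{CC,FL}.

Both bounds in Theorem~\ref{main} are sharp. Also, unlike in rank $n-2$, one does not always obtain a hypertope.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item For every $k\geq 1$ there is a core of degree $m=\lfloor 9(k-1)/2\rfloor+1$ and rank $m-k$.
\item If $n\geq 13$ and $n\equiv 5\pmod 8$, then $S_n$ has a C-group of rank $\lfloor 3n/4\rfloor$ without free points.
\item For every $k\geq 5$ there is a core, of some degree $m$ and rank $m-k$, none of whose tree extensions gives a regular hypertope.
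\end{enumerate}
\end{theorem}

\begin{corollary}\label{alt}
For $n\geq 13$, a C-group for $A_n$ has rank at most $\lfloor 3n/4\rfloor$. This rank is attained when $n\equiv 1\pmod 8$, and a rank at least $\lfloor 3n/4\rfloor-2$ is attained for every $n\geq 19$.
\end{corollary}

We do not list the cores for $k\geq 3$. An explicit list for all $k$ should not be expected, since every finite C-group is a parabolic subgroup of some core (see Section~\ref{examples}). We also leave open whether Theorem~\ref{sharp}(3) holds for $k=3,4$. The proofs rely on the classification of finite simple groups, through the results quoted in Section~\ref{perm}, and involve no computer search.

Section~\ref{back} fixes notation. In Section~\ref{trees} we show that the transitive C-groups with a free point are the tree extensions of cores. In Section~\ref{transitive} we exclude transitive maximal parabolic subgroups. In Section~\ref{intransitive} we find a free point and bound the number of other points. Theorem~\ref{main} is proved in Section~\ref{proof}, and Theorem~\ref{sharp} and Corollary~\ref{alt} in Section~\ref{examples}.

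\section{Background}\label{back}

\subsection{C-groups}

Let $\Gamma=(G,\{\rho_i: i\in I\})$ be a group generated by involutions, of \emph{rank} $r=|I|$. The elements of $I$ are called \emph{labels}. For $J\subseteq I$ we write $\gen{J}=\gen{\rho_j:j\in J}$. The \emph{maximal parabolic subgroups} are the groups $G_i=\gen{I\setminus\{i\}}$. We call $\Gamma$ a \emph{C-group} if $\gen{J}\cap\gen{K}=\gen{J\cap K}$ for all $J,K\subseteq I$.

\subsection{Regular hypertopes}

The cosets $G_ig$ form an incidence system, two cosets being incident when they meet. The group $G$ is flag-transitive on it exactly when every family of pairwise intersecting cosets has a common element. If this holds for a C-group $\Gamma$, the system is thin and residually connected, and we say that $\Gamma$ \emph{gives a regular hypertope}. Every regular hypertope arises in this way~\cite{FLW}.

\subsection{Permutation representation graphs}

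Let $G$ act faithfully, on the right, on a set $\Omega$ of $n$ points. The \emph{permutation representation graph} has vertex set $\Omega$ and an $i$-edge for each $2$-cycle of $\rho_i$. It is connected if and only if $G$ is transitive.

\subsection{Permutation groups}\label{perm}

A subset of a group is \emph{independent} if none of its elements lies in the subgroup generated by the others. Let $\iota(H)$ be the largest size of an independent subset of $H$, and let $c(H)$ be the composition length of $H$.

\begin{theorem}\cite{Wh}\label{whiston}
An independent subset of $S_n$ has at most $n-1$ elements, with equality only if it generates $S_n$. Also, $\iota(H)\leq\iota(N)+\iota(H/N)$ whenever $N$ is a normal subgroup of a finite group $H$.
\end{theorem}

\begin{theorem}\cite[Corollary 1.4]{Mar}\label{maroti}
Let $H$ be a primitive group of degree $n\geq 13$ not containing $A_n$. Then either $|H|\leq 2^{n-1}$, or $n$ is $13$, $15$, $16$, $23$ or $24$ and $|H|$ is at most $5616$, $20160$, $322560$, $10200960$ or $244823040$ respectively.
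\end{theorem}

\begin{theorem}\cite[Theorem 1.3]{GPRV}\label{length}
A primitive group $H$ of degree $n$ satisfies $c(H)\leq\frac83\log_2n-\frac43$.
\end{theorem}

We also use three facts that can be read from the list of primitive groups of small degree~\cite{BL}. Let $H$ be primitive of degree $n\geq 5$.
\begin{itemize}
\item[(F1)] If $H$ does not contain $A_n$, each nontrivial element moves at least $4$ points. It moves at least $6$ if $n\in\{9,10\}$, and at least $8$ if $n\in\{11,12\}$.
\item[(F2)] If $H$ is soluble and $n\leq 12$, then $H$ lies in $AGL_1(5)$, $AGL_1(7)$, $A\Gamma L_1(8)$, $AGL_2(3)$ or $AGL_1(11)$.
\item[(F3)] If $H$ is insoluble and $n\leq 17$, then $c(H)\leq n/2$.
\end{itemize}

\section{C-groups with a free point}\label{trees}

Let $\Gamma$ be a permutation group generated by involutions, and fix a point $v$. Let $O_J$ be the orbit of $v$ under $\gen J$, and put $\widehat J=\Sym(O_J)\gen J$. For a new point $v'$, let $J^+$ be the group generated by $\gen J$ and $(v\,v')$. Then $J^+=\Sym(O_J\cup\{v'\})\gen J$, and the stabiliser of $v'$ in $J^+$ is $\widehat J$. Consider the condition
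\begin{equation}\label{hat}
\widehat J\cap\widehat K=\widehat{J\cap K}\quad\mbox{for all }J,K\subseteq I.
\end{equation}

\begin{lemma}\label{free}
\begin{enumerate}
\item If $v$ is free, then $\widehat J=\gen J$ for all $J$.
\item If \eqref{hat} holds, then $O_J\cap O_K=O_{J\cap K}$ and $J^+\cap K^+=(J\cap K)^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the set consisting of $v$ and all points $x$ with $(v\,x)\in\gen J$. Each $\rho_j$ with $j\in J$ either fixes $v$ or is a transposition moving $v$, so it preserves this set. Hence the set is $O_J$.

(2) A point $x\neq v$ lies in $O_J$ if and only if $(v\,x)\in\widehat J$. This gives the first equality. It follows that $v'$ has the same orbit and the same stabiliser in $J^+\cap K^+$ as in its subgroup $(J\cap K)^+$.
\end{proof}

By (1), a transitive C-group with a free point has $G=S_n$, and all its subgroups $G_i$ are intransitive. In particular, the edge of any generator that is a transposition is then a bridge.

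\begin{lemma}\label{transp}
In a C-group, suppose that $\rho_t=(a\,b)$ and that $\rho_l$ moves $a$ and fixes $b$. If the transposition $(a\ a\rho_l)$ lies in $G_t$, then it equals $\rho_l$.
\end{lemma}
\begin{proof}
The group $\gen{\rho_t,\rho_l}$ contains $(a\,b)$ and $(a\rho_l\ b)$, hence also $(a\ a\rho_l)$. It meets $G_t$ in $\gen{\rho_l}$.
\end{proof}

The next lemma is a version, for arbitrary diagrams, of the rank and degree extension of~\cite{CFL}.

\begin{lemma}\label{contract}
Let $\Gamma'$ be a transitive group generated by involutions. Suppose that a generator $\rho_t=(v\,v')$ joins two free points and that its edge is a bridge. Let $\Gamma$ be obtained by contracting this edge to $v$. Then $\Gamma$ is a C-group if and only if $\Gamma'$ is.
\end{lemma}
\begin{proof}
We use the notation above for $(\Gamma,v)$, and mark subgroups of $\Gamma'$ with a prime. For $J$ not containing $t$ we have $\gen{J\cup\{t\}}'=J^+$, and the stabiliser of $v'$ in this group is $\gen J$. So if $\Gamma'$ is a C-group, then so is $\Gamma$.

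Conversely, let $A$ and $B$ be the two sides of the bridge. The orbits of $v$ and $v'$ under $\gen J'$ are the intersections of $O_J\cup\{v'\}$ with $A$ and $B$. By Lemma~\ref{free}(1), $\gen J'$ contains the symmetric group of each. As $J^+=\Sym(O_J\cup\{v'\})\gen J'$, we get
$$\gen J'=J^+\cap(\Sym(A)\times\Sym(B)).$$
The intersection property for $\Gamma'$ now follows from Lemma~\ref{free}(2).
\end{proof}

\begin{proposition}\label{extension}
The transitive C-groups with a free point are precisely the tree extensions of cores. Each of them has a unique core.
\end{proposition}
\begin{proof}
A tree extension is built by splitting free points one at a time. Since all edges at a free point are bridges, each new edge is a bridge. So tree extensions are C-groups by Lemma~\ref{contract}.

Now let $\Gamma$ be a transitive C-group with a free point $v$. Suppose that a shortest path from another free point to $v$ contains a point that is not free. Let $a$ be the first such point, reached by the edge of $\rho_t=(b\,a)$. Then $a$ lies in the $G_t$-orbit of $v$, and $G_t$ contains the symmetric group of that orbit. A generator that moves $a$ and is not a transposition fixes $b$, contradicting Lemma~\ref{transp}. Hence the free points span a tree. Contracting it gives a core by Lemma~\ref{contract}, and this is the only core of which $\Gamma$ is a tree extension.
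\end{proof}

\section{Bounding the rank of a transitive maximal parabolic subgroup}\label{transitive}

We begin with the primitive case.

\begin{lemma}\label{primitive}
A primitive C-group of degree $n\geq 13$ that does not contain $A_n$ has rank $r\leq 3n/4-1$.
\end{lemma}
\begin{proof}
Suppose that $r\geq\lfloor 3n/4\rfloor$. If the Coxeter diagram is disconnected, then $G$ is the product of two commuting nontrivial normal subgroups. Both are transitive, hence regular. So $2^r\leq|G|\leq n^2$, which is false.

We may therefore order the generators so that each $\rho_i$ after the first fails to commute with an earlier $\rho_j$. By the intersection property, adjoining $\rho_i$ multiplies the order of the group by at least $|\gen{\rho_i,\rho_j}:\gen{\rho_j}|\geq 3$. Thus $|G|\geq 2\cdot 3^{\lfloor 3n/4\rfloor-1}$. This exceeds $2^{n-1}$, and also the five exceptional bounds of Theorem~\ref{maroti}.
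\end{proof}

For imprimitive groups we follow Whiston~\cite{Wh} in separating the action on the blocks from its kernel. The count of abelian chief factors is as in~\cite{Lu}.

\begin{proposition}\label{imprimitive}
A transitive imprimitive C-group of degree $n\geq 13$ has rank $r\leq 3n/4-1$.
\end{proposition}
\begin{proof}
Take a system of $q$ blocks of size $b$ such that the stabiliser of a block induces a primitive group $H$ on it. Let $K$ be the kernel of the action on the blocks. Choose $M\subseteq I$ minimal with $G=K\gen M$, so that $|M|\leq q-1$. For $i\notin M$ choose $\kappa_i\in K\cap\rho_i\gen M$. For $J\subseteq I\setminus M$, the group $K_J=K\cap\gen{M\cup J}$ is generated by $K\cap\gen M$ and the $\gen M$-conjugates of the $\kappa_j$ with $j\in J$. It contains no $\kappa_i$ with $i\notin J$.

\smallskip
\emph{Case $b=2$.} Here $q\geq 7$, and $K$ is a submodule of the permutation module $\mathbb F_2^q$. The $\kappa_i$ generate the module $K/K_\emptyset$ irredundantly, so $K$ has a semisimple quotient of length $h=r-|M|$. If $|M|=q-1$, then $G/K=S_q$ and $\mathbb F_2^q$ has length at most $3$. So $r\leq q+2\leq 3q/2-1$. If $|M|\leq q-2$, it suffices to show that $h\leq(q+1)/2$.

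Let $P$ be a Sylow $2$-subgroup of $G/K$, let $N$ be its normaliser, and let $f$ be the number of blocks fixed by $P$. As an $N$-module, $K$ has a semisimple quotient of length $h$, on which $P$ acts trivially. Let $K_0$ consist of the elements of $K$ that are trivial on the $f$ fixed blocks. The group $N/P$ has odd order and, by Sylow's theorem, is transitive on these blocks. Its permutation module on them thus has at most one composition factor of dimension $1$. So $K/K_0$ has length at most $(f+1)/2$.

On any other $P$-orbit of blocks, of size $e$ say, some $g\in P$ induces an involution without fixed points. Every $P$-submodule $X$ of $\mathbb F_2^e$ then satisfies $\dim X/[X,g]=\dim C_X(g)\leq e/2$. Filtering $K_0$ by these orbits gives $\dim K_0/[K_0,P]\leq(q-f)/2$. Hence $h\leq(q+1)/2$.

\smallskip
\emph{Case $b\in\{3,4\}$.} If $N_1/N_2$ is an abelian chief factor of $G$ and $\gen JN_1=G$, then $\gen JN_2$ is $G$ or a maximal subgroup. Therefore $r\leq q-1+\lambda$, where $\lambda$ is the number of chief factors of $G$ in $K$. It suffices to show that $\lambda\leq q+1$ when $b=3$, and that $\lambda\leq 2q$ when $b=4$.

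Let $b=3$. The signs on the blocks give $s$ distinct characters of $K$, which $G$ permutes transitively. Put $K_0=K\cap A_3^q$. Then $|K/K_0|$ divides $2^s$, and every chief factor in $K_0$ involves all $s$ characters. So $\lambda\leq s+q/s\leq q+1$.

Let $b=4$ and put $K_0=K\cap V_4^q$. If $K=K_0$, then $\lambda\leq 2q$. Otherwise each of the $q$ factors $V_4$ is an irreducible $K$-module. If these modules are all isomorphic, then $K/K_0\leq S_3$ and $\lambda\leq q+2$. If they are not, each chief factor in $K_0$ involves at least two of them. The argument for $b=3$ applies to $K/K_0\leq S_3^q$, and so $\lambda\leq q/2+q+1$. In both cases $\lambda\leq 2q$.

\smallskip
\emph{Case $b\geq 5$, $H$ soluble.} We have $\iota(H)\leq 3b/4-1$. For $b\geq 13$ this follows from $\iota(H)\leq c(H)$ and Theorem~\ref{length}. For the five groups in (F2), Theorem~\ref{whiston} bounds $\iota$ by $2,3,5,5,3$ respectively, using $\iota(GL_2(3))=3$. The $\kappa_i$ are independent in $H^q$, so $r\leq q-1+q(3b/4-1)=3n/4-1$.

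\smallskip
\emph{Case $b\geq 5$, $H$ insoluble.} Here $c(H)\leq b/2$, by (F3) and Theorem~\ref{length}. The group induced by $K$ on a block is normal in $H$. Extracting an independent generating set from its generators, we find $J$ with $|J|\leq\iota(H)$ such that $K_J$ induces the same group as $K$ on one block, and hence on every block.

Add the remaining labels to $J$ one at a time. For $1\leq e\leq q$, consider the group induced on the $e$-th block by the elements of $K_J$ that are trivial on the earlier blocks. It is normal in the group induced there by $K$, and the product of the orders of these $q$ groups is $|K_J|$. So each added label enlarges one of them with $e\geq 2$, and
$$r\leq(q-1)(1+c(H))+\iota(H).$$
If $H\neq S_b$, this is at most $(q-1)(1+b/2)+b-2$, which is at most $3n/4-1$ because $(q-2)(b-4)\geq 0$. If $H=S_b$, it equals $3q+b-4$, which is at most $3n/4-1$ because $(3q-4)(b-4)\geq 4$ for $n\geq 13$.
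\end{proof}

\begin{corollary}\label{allintransitive}
In a transitive C-group of degree $n\geq 13$ and rank $r>3n/4$, every $G_i$ is intransitive.
\end{corollary}
\begin{proof}
If $G_i$ is transitive, the last two results give $G_i=A_n$. We conclude as in~\cite{FL}. For $l\neq i$ we have $\rho_i\rho_l\rho_i\in G_i\cap\gen{\rho_i,\rho_l}=\gen{\rho_l}$. So $\rho_i$ centralises $A_n$, which is absurd.
\end{proof}

The intersection property need not pass to the action on an orbit, so we also need a bound that does not assume it.

\begin{lemma}\label{few}
Let $H$ be a transitive group of degree $m$ that does not contain $A_m$ and is generated by a set $S$ of involutions.
\begin{enumerate}
\item Some subset of $S$ of size at most $\min\{m/2+1,\,3m/4-1\}$ generates a transitive group.
\item For every involution $\gamma\in H$, some subset of $S$ of size at most $(3m-7)/4$ generates, together with $\gamma$, a transitive group.
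\end{enumerate}
\end{lemma}
\begin{proof}
Note that $m\geq 4$, and that a subgroup with $e$ orbits can be made transitive by adjoining at most $e-1$ elements of $S$.

Suppose that $H$ has $q\geq 2$ blocks of size $b\geq 2$. At most $q-1$ elements of $S$ give a group transitive on the blocks, and this group has at most $b$ orbits. So $q+b-2\leq m/2$ elements suffice in (1). In (2), $\gamma$ saves one element at the first stage if it moves a block, and one at the second stage otherwise. Finally $m/2-1\leq(3m-7)/4$.

Suppose that $H$ is primitive and $m\leq 12$. An involution $\gamma\in H$ is not central, so $|\gen{\gamma,\sigma}|\geq 6$ for some $\sigma\in S$. If every nontrivial element moves at least $\mu$ points, then $\gen{\gamma,\sigma}$ has at most $m-5\mu/6$ orbits, by the orbit-counting lemma. By (F1), the number of elements needed in (2) is therefore at most $m-4$ for $m\leq 8$, at most $m-5$ for $m=9,10$, and at most $m-7$ for $m=11,12$. Taking $\gamma\in S$, we need one more in (1). These values satisfy the stated bounds.

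Suppose that $H$ is primitive and $m\geq 13$. Choose $\sigma_1,\ldots,\sigma_s\in S$ so that the orbit $O_t$ of a given point under $H_t=\gen{\sigma_1,\ldots,\sigma_t}$ grows at each step, and $|O_s|=m$. Put $\lambda_t=|O_t\setminus O_{t-1}|$. The set $O_t\setminus O_{t-1}$ is stabilised by $H_{t-1}$, and its images under $H_t$ cover $O_t$. Hence $|H_t:H_{t-1}|\geq|O_t|/\lambda_t$. Since $\lambda_t\leq 2^{\lambda_t-1}$, we get
$$|H|\geq m\cdot s!/2^{m-1-s}.$$
If $s\geq(m+3)/2$, then $s\geq 8$ and $s!\geq 2^{3s-9}$, so the right-hand side exceeds $2^{m-1}$. It also exceeds the five exceptional bounds of Theorem~\ref{maroti}. Thus $s\leq m/2+1\leq(3m-7)/4$, which proves both parts.
\end{proof}

\section{C-groups with intransitive maximal parabolic subgroups}\label{intransitive}

Throughout this section $\Gamma$ is a transitive C-group of degree $n$ and rank $r$ in which every $G_i$ is intransitive. We put $d=n-1-r$.

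\subsection{Splits and twins}

An $i$-edge is \emph{crossing} if its ends lie in different $G_i$-orbits. Every label has a crossing edge. These are the edges from which the fracture graphs of~\cite{FLM} are made. Two points are \emph{twins} if they lie in the same $G_i$-orbit for every $i$. A \emph{twin point} is a point whose twin class has at least two elements. An edge that is not crossing joins twins.

Adapting a notion of~\cite{CFLM17,CFL}, we call a label $i$ \emph{split} if it has exactly one crossing edge $e_i=\{a_i,b_i\}$. Then $G_i$ has two orbits, the \emph{sides} of $i$, and the \emph{split edge} $e_i$ is the only edge between them. We write
$$\rho_i=(a_i\,b_i)\gamma_i,$$
where $\gamma_i$ fixes $a_i$ and $b_i$ and preserves every twin class. A split label $i$ is \emph{full} if $G_i$ contains the alternating group of each side. A point is \emph{simple} if all edges at it are split edges. Free points are simple, and simple points are not twin points.

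Given a partition $\mathcal P$ of $\Omega$, call a label $i$ \emph{used} if some part is not contained in a $G_i$-orbit. Put
$$\delta(\mathcal P)=n-|\mathcal P|-(\mbox{number of used labels}).$$
For $B\subseteq\Omega$, let $\delta(B)$ be the value of $\delta$ on the partition into $B$ and singletons. Then $\delta(\mathcal P)\geq\sum_{B\in\mathcal P}\delta(B)$.

\begin{lemma}\label{delta}
\begin{enumerate}
\item Merging two parts that contain twins of each other raises $\delta$ by $1$.
\item Suppose that merging parts along all $i$-edges lowers $|\mathcal P|$ by $w$. Then it raises $\delta$ by $w$ if $i$ was used, and by $w-1\geq 0$ otherwise. Consequently $\delta(\mathcal P)\leq d$ for all $\mathcal P$.
\item Let $B$ be a side of a split label $j$, and suppose that the group $H$ induced by $G_j$ on $B$ does not contain $\Alt(B)$. Then $\delta(B)\geq|B|/2-2$ and $4\delta(B)\geq|B|$. If $H$ contains an involution preserving every twin class, then $4\delta(B)\geq|B|+3$.
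\end{enumerate}
\end{lemma}
\begin{proof}
The operation in (1) makes no new label used, and the operation in (2) makes only $i$ used. Applying (2) to all labels leads to the partition $\{\Omega\}$, where $\delta=d$.

For (3), suppose that some generators, possibly together with a permutation preserving the twin classes, generate a group transitive on $B$. Then $B$ lies in a $G_l$-orbit for every label $l$ not among those of these generators. Now apply Lemma~\ref{few}.
\end{proof}

\begin{lemma}\label{commute}
Let $P$ be a set of full labels. Suppose that $x=(u\,u')\xi\in\gen P$, where $\xi$ fixes $u$ and $u'$ and preserves every twin class. Then $\xi$ commutes with every $\rho_l$, $l\notin P$, that fixes $u$ and $u'$.

In particular, if $i$ is full, then $\gamma_i$ commutes with every generator that fixes $a_i$ and $b_i$.
\end{lemma}
\begin{proof}
For $p\in P$, both $\xi$ and $\rho_l$ preserve the sides of $p$. So $[x,\rho_l]=[\xi,\rho_l]$ is even on each side, and lies in $G_p$. It also lies in $\gen{P\cup\{l\}}$. By the intersection property $x^{-1}\rho_lx\in\gen{\rho_l}$, and so $x^{-1}\rho_lx=\rho_l$.
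\end{proof}

Besides $x=\rho_i$, we shall apply this lemma to two split edges $e_i=\{a,u\}$ and $e_j=\{a,u'\}$ with $u$ and $u'$ simple. In that situation
\begin{equation}\label{siblings}
\rho_j\rho_i\rho_j=(u\,u')\,\gamma_j\gamma_i\gamma_j.
\end{equation}

Call a point $v$ a \emph{root} if, for every split label $i$, the group $G_i$ contains the alternating group of the side containing $v$. By Lemma~\ref{free}, every free point is a root.

\begin{lemma}\label{root}
If $n\geq 13$ and $r>3n/4$, then $\Gamma$ has a root.
\end{lemma}
\begin{proof}
We may assume that there is no free point. We have $n\geq 4d+5$. A centroid of a spanning tree lies, for each split label, in a side with at least $n/2$ points. So it suffices to show that $\Alt(A)\leq G_i$ whenever $i$ has sides $A$ and $B$ with $|A|\geq n/2$.

By Theorem~\ref{whiston}, $G_i$ is not faithful on $B$. So if the group induced on $A$ contains $\Alt(A)$, then so does the kernel of the action on $B$, as required. By Lemma~\ref{delta}, the induced group does contain $\Alt(A)$ when $|A|>2d+4$. Since $2d+4<n-2$, every split label with a side of at most two points is full.

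Suppose that the group induced on $A$ does not contain $\Alt(A)$. Then $|B|\geq 3$, and $\delta(A)\geq n/4-2>d-1$, so $\delta(A)=d$. Thus no merging can raise $\delta$, and $B$ contains no twin points. Moreover, if a label $l$ that is not split had an edge in $B$, it would have a second crossing edge in $A$ or in $B$. In either case merging along the $l$-edges would raise $\delta$. Hence all points of $B$ are simple, and $B$ spans a tree.

Let $u\in B$ be as far as possible from $A$, and let $y\in B$ be its neighbour. Either $y$ has another neighbour $u'$ of degree one, or $y$ has degree two and we put $u'=y$. The generator moving $u$ is not a transposition, as $u$ is not free. Using \eqref{siblings} in the first case, and this generator itself in the second, we obtain an element $(u\,u')\xi$ as in Lemma~\ref{commute} with $\xi\neq 1$.

Let $L$ be the set of labels at $u$ or $u'$. Each of them has a side contained in $\{u,u'\}$. So $\xi$ centralises the group $\gen{I\setminus L}=\bigcap_{l\in L}G_l$, which contains $\Alt(\Omega\setminus\{u,u'\})$. This is a contradiction.
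\end{proof}

\subsection{Counting the points}

In this subsection we assume that $\Gamma$ has a root, and we fix one, $v$. We take $v$ free if possible, and otherwise simple if possible. For a split label $i$ we name the sides and ends so that $v,a_i\in A_i$ and $b_i\in B_i$. Any two sets $B_i$ are nested or disjoint.

Call $B_j$ \emph{poor} if the group induced on it by $G_j$ does not contain $\Alt(B_j)$, or if $B_j$ consists of two twins. A maximal poor set $B_j$ is a \emph{cap}, \emph{attached at} $a_j$. The cap is \emph{loose} if the induced group contains an involution preserving every twin class. Points that lie in no cap are \emph{outer}.

If $B_i$ is not poor, and in particular if $b_i$ is outer, then $i$ is full. Indeed, the group induced on $B_i$ contains $\Alt(B_i)$ and is generated by involutions, so its derived group is $\Alt(B_i)$. This derived group lies in $G_i$ because $\Alt(A_i)\leq G_i$.

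We define three sets of full labels.
\begin{itemize}
\item $U$ consists of the split labels $i$ such that $b_i$ is outer and simple and $\gamma_i\neq 1$.
\item $U'$ consists of those $i\in U$ such that no loose cap is attached at $b_i$.
\item $V$ consists of those $i\in U'$ such that $a_i$ is neither simple nor a twin point.
\end{itemize}
Let $Z$ be the set of outer simple points that are not of the form $b_i$ with $i\in U$. Each point of $Z$ is either $v$, or $b_t$ for some transposition $\rho_t$.

\begin{lemma}\label{close}
\begin{enumerate}
\item If $i\in U'$ and $a_i$ is simple, then a loose cap is attached at $a_i$.
\item The points $a_i$ with $i\in U'$ are distinct.
\item Let $i\in V$, and let $e_j$ be a split edge that is disjoint from $e_i$ and has a simple end. Then $\gamma_i$ fixes both ends of $e_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), put $P=\{i\}$, $\{u,u'\}=e_i$ and $x=\rho_i$. If (2) fails, say $a_i=a_j$, put $P=\{i,j\}$ and $\{u,u'\}=\{b_i,b_j\}$, and take $x$ from \eqref{siblings}. In both cases $u$ and $u'$ are outer and simple, and $x=(u\,u')\xi$ where $\xi$ is an involution preserving the twin classes. It suffices to find a loose cap attached at $u$ or $u'$.

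Let $L$ be the set of labels at $u$ or $u'$. By Lemma~\ref{commute}, $\xi$ centralises $\bigcap_{l\in L}G_l$. Delete the edges $e_l$ with $l\in L$, and let $C$ be a component on which $\xi$ acts nontrivially. Either $C$ contains $v$, or $C=B_l$ for some $l\in L\setminus P$ with $a_l\in\{u,u'\}$. If $C=B_l$ is poor, then it is a cap because $a_l$ is outer, and it is loose because $x\in G_l$. We are then done.

In the remaining cases $C$ lies, for each $l\in L$, either in $A_l$ or in a set $B_l$ that is not poor. So $\Alt(C)\leq\bigcap_{l\in L}G_l$. As $\xi$ centralises $\Alt(C)$, the set $C$ consists of two twins. It is not a poor set $B_l$, so it contains $v$, and $v$ is not simple. But one of $u,u'$ is separated from $v$ by just one split edge, whose label is full. That point is a simple root, contrary to the choice of $v$.

For (3), neither $a_i$ nor $b_i$ is a twin point, so $\rho_j$ fixes both. Hence $\gamma_i$ commutes with $\rho_j$. It fixes the simple end of $e_j$, and therefore also the other end.
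\end{proof}

For $i\in V$ we have $|A_i|\geq 2$, because $a_i$ is not simple. Let $\tau$ be a transposition of $A_i$. Call $i$ \emph{exceptional} if $\tau\gamma_i\notin G_i$. This does not depend on $\tau$. Let $E$ be the set of exceptional labels. The \emph{parity vector} of $i\in E$ is the vector over $\mathbb F_2$ that records the parity of $\gamma_i$ on each cap and on each outer twin class.

\begin{lemma}\label{parity}
\begin{enumerate}
\item The parity vectors span a space of dimension at least $|E|-1$. The dimension is $|E|$ if $v$ is free.
\item Let $i\in V\setminus E$, and let $l$ be a label that is not split. Suppose that $\{a_i,a'\}$ is an $l$-edge and that $a'$ is not a twin point. Then $\gamma_i$ moves an end of every other $l$-edge.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Order $E$ by decreasing $|B_i|$, so that $e_j\subseteq A_i$ whenever $j$ precedes $i$. Let $i\in E$. As $i$ is full, there is a set $W\in\{A_i,B_i,\Omega\}$ on which all elements of $G_i$ are even and $\tau\gamma_i$ is odd. If $j$ precedes $i$, then $(a_j\,b_j)\gamma_j$ is even on $W$, so $\gamma_j$ and $\gamma_i$ have different parities on $W$. Since $W$ is a union of caps and outer twin classes, the parity vectors are affinely independent.

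If $v$ is free, then $\Sym(A_i)\leq G_i$, so $W=B_i$. Then $\gamma_i$ is odd on $W$ while the earlier $\gamma_j$ are even, and the vectors are linearly independent.

(2) Write $\rho_l=(a_i\,a')\eta$. Both $\gamma_i$ and $\eta$ fix $a_i$, $a'$ and $b_i$, so $(\rho_i\rho_l)^3=(\gamma_i\eta)^3$. Also $\gamma_i\eta=(a_i\,a')\gamma_i\rho_l\in G_i$. Hence $(\rho_i\rho_l)^3\in G_i\cap\gen{\rho_i,\rho_l}=\gen{\rho_l}$. This element fixes $a_i$, so it is trivial. It would, however, swap the ends of any $l$-edge fixed pointwise by $\rho_i$.
\end{proof}

\begin{proposition}\label{count}
We have $n-|Z|\leq 4d+1$. If $v$ is free, then $n-|Z|\leq 4d$.
\end{proposition}
\begin{proof}
We coarsen the partition into singletons step by step, and receive four tokens each time $\delta$ rises by $1$. If $v$ is not free, we start with one extra token. Since $\delta\leq d$ throughout, it suffices to pay one token for each point outside $Z$.

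\smallskip
\emph{Step 1: the caps.} Make each cap into a single part. By Lemma~\ref{delta}, each cap pays for its own points. A loose cap has at least two tokens left, and at least three unless it is a pair of twins. A loose cap attached at a simple point $a$ now pays for $a$, and for $b_i$ if there is $i\in U'$ with $a_i=a$. By Lemma~\ref{close}(1) and (2), this costs at most two tokens per cap. It pays for all $b_i$ with $i\in U\setminus U'$, and for all $b_i$ with $i\in U'$ and $a_i$ simple.

Every cap $B_j$ on which some $\gamma_i$ with $i\in V$ acts nontrivially still has a token. Indeed, such a cap is loose. If it is a pair of twins, then $a_j$ is not simple: otherwise $e_j$ would be disjoint from $e_i$, and Lemma~\ref{close}(3) would make $\gamma_i$ trivial on $B_j$.

Restrict the parity vectors to the outer twin classes, and choose $E^*\subseteq E$ indexing a basis of their span. By Lemma~\ref{parity}(1), $|E\setminus E^*|$ is at most the number of caps just considered, plus one if $v$ is not free. So we can pay for all $b_i$ with $i\in E\setminus E^*$.

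\smallskip
\emph{Step 2: the outer twin points.} Let $X$ be the set of outer points moved by some $\gamma_i$ with $i\in V$. Merge along the outer $2$-cycles of the $\gamma_i$ with $i\in E^*$. These cycles meet at least $|E^*|$ twin classes, so there are at least $|E^*|$ merges. While some point of $X$ is still a singleton, choose $j\in V$ such that $\gamma_j$ moves it, and merge along the outer $2$-cycles of $\gamma_j$.

Let $V^*$ consist of $E^*$ and the labels so chosen. Every point of $X$ is moved by some $\gamma_j$ with $j\in V^*$. The number of merges is at least $|V^*|$ and at least $|X|/2$. So we can pay for $X$, and for $a_j$ and $b_j$ for all $j\in V^*$.

Next make each outer twin class into a single part. This yields at least two tokens for each outer twin point $a\notin X$. They pay for $a$, and for $b_j$ if there is $j\in U'$ with $a_j=a$. No point of $X$ is of the form $a_j$ with $j\in U'$, by Lemma~\ref{close}(3).

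\smallskip
\emph{Step 3: the remaining points.} Call a point \emph{new} if it is not simple and has not yet been paid for. A new point is outer, is not a twin point, and forms a part by itself. All edges at it are crossing, and one of them has a label that is not split. Apart from the new points, we have only to pay for the $b_i$ with $i\in R:=V\setminus(V^*\cup E)$. For these labels $a_i$ is new, and we pay for $b_i$ together with $a_i$. So each new point costs at most $2$.

Take the labels $l$ that are not split one at a time. Merge along the $l$-edges, lowering the number of parts by $w$ say, and pay for the new points on these edges. We check that the tokens received suffice. Let $e$ be the number of $l$-edges with a new end. We may assume $e\geq 1$. Each such edge causes a merge, so $w\geq e$. If $l$ was used, we receive $4w\geq 4e$ tokens, which is enough.

Suppose that $l$ was not used. Then every crossing $l$-edge joins two different parts. As $l$ has at least two crossing edges and $e\geq 1$, we have $w\geq 2$. So we receive $4(w-1)\geq 2w$ tokens. This is enough unless some $l$-edge costs more than $2$. Such an edge has the form $\{a_i,a'\}$, with $i\in R$ and both ends new. By Lemma~\ref{parity}(2), every other $l$-edge then has an end moved by $\gamma_i$, and that end is not new. So the total cost is at most $2e+2$, and it remains to show that $w\geq e+1$.

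This is clear if $e=1$. Otherwise there is an $l$-edge $\{x,y\}$ with $y$ new and $x$ moved by $\gamma_i$. The point $x$ is outer, since only split edges leave a cap. So $x\in X$, and $x$ is moved by some $\gamma_j$ with $j\in V^*$. As $\gamma_j$ fixes $y$, it does not commute with $\rho_l$. By Lemma~\ref{commute}, and because $b_j$ is simple, $\rho_l$ moves $a_j$.

The point $a_j$ was paid for in Step 2. So the $l$-edge at $a_j$ is not $\{a_i,a'\}$, and $\gamma_i$ moves one of its ends, necessarily the one other than $a_j$. This edge therefore has no new end. It is crossing, since $a_j$ is not a twin point. Hence it causes a further merge, and $w\geq e+1$.
\end{proof}

\subsection{The free points}

\begin{proposition}\label{exists}
If $n\geq 13$ and $r>3n/4$, then $\Gamma$ has a free point.
\end{proposition}
\begin{proof}
By Lemma~\ref{root} there is a root. Since $n\geq 4d+5$, Proposition~\ref{count} gives $|Z|\geq 4$. So there are two generators that are transpositions and whose ends farther from $v$ are simple. One of them, $\rho_t$, has the edge of the other inside $A_t$. Thus $\Sym(A_t)\leq G_t$. We show that $a_t$ is free.

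By Lemma~\ref{transp}, every generator that moves $a_t$ and fixes $b_t$ is a transposition. Let $L$ be the set of labels at $b_t$. For $j\in L\setminus\{t\}$, the side $A_j$ contains $A_t\cup\{b_t\}$, and $\rho_t\in G_j$. Hence $\Sym(A_t)\leq\bigcap_{j\in L}G_j=\gen{I\setminus L}$. So some $\rho_l$ with $l\notin L$ moves $a_t$, and $\rho_l=(a_t\,a')$ for some $a'\in A_t$.

Suppose that $\rho_j$ moves $a_t$ for some $j\in L\setminus\{t\}$. The transposition $\rho_j\rho_l\rho_j$ lies in $\Sym(A_t)\leq G_j$, so it equals $\rho_l$ by the intersection property. Then $\rho_j$ swaps $a_t$ and $a'$, and $l$ has no crossing edge. This contradiction shows that $a_t$ is free.
\end{proof}

\begin{proposition}\label{ninehalves}
If $\Gamma$ has a free point, then at most $9d/2$ points are not free.
\end{proposition}
\begin{proof}
By Proposition~\ref{extension}, the free points span a tree. The other points are partitioned into the sides $B_t$, where $\rho_t=(a_t\,b_t)$ with $a_t$ free and $b_t$ not free. For such a label, $G_t=\Sym(A_t)\times H_t$ with $H_t$ transitive on $B_t$, and $H_t\neq\Sym(B_t)$ by Lemma~\ref{transp}. So either $B_t$ is poor, or $H_t=\Alt(B_t)$. Let $z$ be the number of sides $B_t$ of the second kind. No generator is a transposition inside such a side, so the only point of $Z$ it can contain is $b_t$. By Proposition~\ref{count}, at most $4d+z$ points are not free.

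It suffices to prove that $\delta(B_t)\geq 2$ when $H_t=\Alt(B_t)$, for then $2z\leq d$. Here $|B_t|\geq 5$, since $H_t$ is generated by involutions. If two generators of $H_t$ generate a group with at most $|B_t|-4$ orbits, then $|B_t|-3$ generators suffice for transitivity, and $\delta(B_t)\geq 2$.

Otherwise every nontrivial generator of $H_t$ has exactly two $2$-cycles, and any two of them share a $2$-cycle or form an alternating square. If two form a square, then no generator can share a $2$-cycle with both, so all have the same four points as support. If any two share a $2$-cycle, then either all have one $2$-cycle in common, or they are the three products of pairs of three disjoint transpositions. Each case contradicts transitivity.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Tree extensions of cores are C-groups by Proposition~\ref{extension}. Conversely, let $\Gamma$ be a transitive C-group of degree $n\geq 13$ and rank $n-k>3n/4$. By Corollary~\ref{allintransitive} and Proposition~\ref{exists}, it has a free point. So $G=S_n$, and $\Gamma$ is a tree extension of a unique core. Tree extension preserves the difference between degree and rank. The bound on the degree of the core is Proposition~\ref{ninehalves} with $d=k-1$. The last assertion of the theorem follows from the next result.

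\begin{proposition}
Consider a core whose set of non-free points is $D$. Either all of its tree extensions of degree $n\geq 2|D|$ give regular hypertopes, or none does.
\end{proposition}
\begin{proof}
In a tree extension, let $T$ be the set of labels of the inserted tree, and let $M$ be the set of labels of the core. For $i\in M$, Lemma~\ref{free} gives $G_i=\Sym(\Omega\setminus D_i)\times K_i$, where $D_i\subseteq D$ and $K_i\leq\Sym(D_i)$ depend only on the core.

First consider families of cosets $G_ig_i$ with types in $M$. Each coset corresponds to a $K_i$-orbit of injections $D_i\to\Omega$, all with the same image. Cosets have a common element exactly when some injection defined on the union of their sets $D_i$ restricts to a member of each orbit. Take a minimal pairwise intersecting family without a common element. All its members but one have a common element, so the images cover at most $2|D|$ points. Hence, for $n\geq 2|D|$, the existence of such a family depends only on the core.

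Assume that there is no such family, and let $(G_ig_i)_{i\in J}$ be pairwise intersecting, with $J$ arbitrary. After a translation, $g_i=1$ for $i\in J\cap M$. For $t\in T$ we have $G_t=\Sym(A_t)\times\Sym(B_t)$, where the $B_t$ are the sides avoiding a fixed free point. For $t\in J\cap T$ put $B_t'=B_tg_t$. Pairwise intersection gives $|B_s'\cap B_t'|=|B_s\cap B_t|$ for all $s,t\in J\cap T$. As the $B_t$ are nested or disjoint, some permutation $h$ maps every $B_t$ to $B_t'$.

For $i\in J\cap M$, the group $K_i$ preserves $B_t\cap D_i$. Since $G_i$ meets $G_tg_t$, we get $B_t'\cap D_i=B_t\cap D_i$. So $h$ may be chosen to fix all these sets $D_i$ pointwise. It then lies in every coset of the family.
\end{proof}

\section{Proofs of Theorem~\ref{sharp} and Corollary~\ref{alt}}\label{examples}

We use the notation of Section~\ref{trees}. To \emph{glue} two permutation groups generated by involutions, each with a chosen point, we identify these points and keep the labels distinct. Gluing at a vertex has been used for string C-groups by Cunningham and Mixer~\cite{CM}.

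\begin{lemma}\label{glue}
\begin{enumerate}
\item Gluing preserves condition \eqref{hat}. In particular, gluing two cores at their free points gives a core.
\item If \eqref{hat} holds and $G\cap\widehat J=\gen J$ for all $J$, then adjoining the generator $(v\,v')$ gives a C-group.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Omega_1$ and $\Omega_2$ be the two point sets, and write $J=J_1\cup J_2$ accordingly. Then $\widehat J$ consists of the permutations that agree on $\Omega_e\setminus O_{J_e}$ with an element of $\gen{J_e}$, for $e=1,2$. Let $g\in\widehat J\cap\widehat K$. By Lemma~\ref{free}(2), $g$ preserves $\Omega_e\setminus O_{J_e\cap K_e}$. Its restriction to this set, extended by the identity, lies in $\widehat{J_e}\cap\widehat{K_e}=\widehat{J_e\cap K_e}$. Hence $g\in\widehat{J\cap K}$.

(2) This follows from Lemma~\ref{free}(2), since $\gen J=J^+\cap G$.
\end{proof}

Let $\Theta$ be the group on $\{0,\ldots,8\}$ with $v=0$ and generators
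$$\sigma_0=(0\,1)(7\,8),\quad\sigma_1=(1\,2)(7\,8),\quad\sigma_2=(3\,4)(7\,8),$$
$$\sigma_3=(5\,6)(7\,8),\quad\sigma_4=(2\,3)(5\,7),\quad\sigma_5=(2\,7)(3\,5).$$
Its permutation representation graph is the following.
$$\xymatrix{&*+[o][F]{4}\ar@{-}[r]^2&*+[o][F]{3}\ar@{-}[r]^5\ar@{-}[d]_4&*+[o][F]{5}\ar@{-}[r]^3\ar@{-}[d]^4&*+[o][F]{6}\\
*+[o][F]{0}\ar@{-}[r]_0&*+[o][F]{1}\ar@{-}[r]_1&*+[o][F]{2}\ar@{-}[r]_5&*+[o][F]{7}\ar@{=}[r]_{0,1,2,3}&*+[o][F]{8}}$$
Up to renaming the points, $\sigma_1,\ldots,\sigma_5$ are five of the six generators of the exceptional C-group for $S_8$ given in~\cite{FL}.

\begin{lemma}\label{theta}
The group $\Theta$ satisfies \eqref{hat}, and $\Alt(O_J)\leq\gen J$ for all $J$.
\end{lemma}
\begin{proof}
Let $Y_J$ be the group of all permutations that preserve each orbit of $\gen{J\cup\{0\}}$. Contracting the $0$-edges and discarding loops leaves an alternating square with three pendant edges. So for any two points there is a unique minimal set of labels connecting them, and $Y_J\cap Y_K=Y_{J\cap K}$.

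Suppose that $0\in J$. We claim that $\gen J=Y_J\cap A_9$. This is clear if $4,5\notin J$. Otherwise $\gen J$ contains $[\sigma_0,\sigma_4]$ or $[\sigma_0,\sigma_5]$, which is a $3$-cycle moving $7$ and $8$. Let $\Delta$ be the largest set containing its support with $\Alt(\Delta)\leq\gen J$. Each generator maps $8$ into $\Delta$, and so preserves $\Delta$. Thus $\Delta$ is an orbit. Each generator has at most one $2$-cycle outside $\Delta$, so $\gen J$ and $Y_J$ induce the same group there. The claim follows, and $\widehat J=Y_J$.

Suppose that $0\notin J$. Identify $8,1,4,6$ with the vectors $0,e_1,e_2,e_1+e_2$ of $\mathbb F_2^3$, and $7,2,3,5$ with their respective translates by $e_3$. Then $\sigma_1,\ldots,\sigma_5$ lie in $\Lambda=AGL_3(2)$, regarded as fixing the point $0$. We claim that $\gen J=Y_J\cap\Lambda$.

If $J\subseteq\{4,5\}$, then $Y_J\cap\Lambda$ fixes $1$, $4$ and $6$. So it lies in the pointwise stabiliser $\gen{\sigma_4,\sigma_5}$ of their plane, and the claim follows by comparing orbits. Otherwise take $i\in J\cap\{1,2,3\}$, and let $p$ be $1$, $4$ or $6$ respectively. The point $p$ has the same orbit under $\gen J$ as under $Y_J\cap\Lambda$. Its stabiliser in the latter group is $Y_{J\setminus\{i\}}\cap\Lambda$, so the claim follows by induction on $|J|$.

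Thus $\widehat J=Y_J$ if $0\in J$, and $\widehat J=Y_J\cap\Lambda$ otherwise. Both assertions follow.
\end{proof}

The lemma remains true if we delete $\sigma_3$ and the point $6$, and also if we then delete $\sigma_2$ and the point $4$. Call the resulting transitive groups $\Theta'$ and $\Theta''$.

\begin{proof}[Proof of Corollary~\ref{alt}]
The upper bound follows from Theorem~\ref{main}. For the lower bound, glue $s$ groups, each equal to $\Theta$, $\Theta'$ or $\Theta''$, at $v$. The commutator of the generators $\sigma_0$ of two different copies is a $3$-cycle on $v$ and two of its neighbours. With Lemma~\ref{theta}, this gives $\Alt(O_J)\leq\gen J$ for all $J$. As all generators are even,
\begin{equation}\label{even}
\gen J=\widehat J\cap A_n.
\end{equation}
By Lemma~\ref{glue}(1) we obtain a C-group for $A_n$. Its rank is $n-1-2s$, and $n$ can be any integer with $6s+1\leq n\leq 8s+1$. For $n=8s+1$ the rank is $\lfloor 3n/4\rfloor$. For any $n\geq 19$ we may take $s=\lceil(n-1)/8\rceil$, and the rank is then at least $\lfloor 3n/4\rfloor-2$.
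\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(1) By \eqref{even} and Lemma~\ref{glue}(2), adjoining $(v\,v')$ to $\Theta$ gives a core of degree $10$ and rank $7$. The families of~\cite{FL} provide cores of degree $5$ and rank $3$. Write $k-1=2s+\varepsilon$ with $\varepsilon\in\{0,1\}$, and glue $s$ cores of the first kind to $\varepsilon$ of the second. The result has degree $9s+4\varepsilon+1$ and rank $7s+3\varepsilon$, as required.

(2) Let $\Xi$ act on $\{v,p_1,p_2,p_3,p_4\}$ with generators
$$\tau_0=(v\,p_1)(p_3\,p_4),\quad\tau_1=(p_1\,p_2)(p_3\,p_4),\quad\tau_2=(p_2\,p_3).$$
The groups $\widehat J$ with $|J|=2$ are
$$\Sym\{v,p_1,p_2\}\times\Sym\{p_3,p_4\},\qquad\Sym\{v,p_1\}\times\Sym\{p_2,p_3,p_4\},$$
and the dihedral group $\gen{\tau_1,\tau_2}$ of order $8$. Their pairwise intersections are $\gen{(v\,p_1),(p_3\,p_4)}$, $\gen{\tau_1}$ and $\gen{\tau_2}$. So $\Xi$ satisfies \eqref{hat}. It also satisfies $\Alt(O_J)\leq\gen J$, since $\tau_0\tau_1$ is a $3$-cycle and the three generators give $S_5$.

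Glue $\Xi$ to $s\geq 1$ copies of $\Theta$. As before, \eqref{hat} holds and $\Alt(O_J)\leq\gen J$. Moreover $(\tau_0\tau_2)^3=(v\,p_1)$. Hence $\gen J$ consists of the elements of $\widehat J$ that satisfy the following two conditions:
\begin{itemize}
\item they are even, if $J$ omits the label of $\tau_2$;
\item they preserve $\Omega\setminus\{p_1,\ldots,p_4\}$ and are even on it, if $J$ omits the label of $\tau_0$.
\end{itemize}
The intersection property follows. We obtain a C-group for $S_n$ with $n=8s+5$, of rank $6s+3=\lfloor 3n/4\rfloor$, and it has no free point.

(3) Glue two copies of $\Theta''$, obtaining a set $B$ of $13$ points, and adjoin $\rho_t=(v\,v')$. By \eqref{even} and Lemma~\ref{glue}(2), this is a core of degree $14$ and rank $9$. Glue it to $k-5$ cores of degree $5$, and take any tree extension.

Let $i$ and $j$ be the labels of the two copies of $\sigma_0$, and let $g$ be a transposition of $B$. We have $G_t=\Sym(\Omega\setminus B)\times\Alt(B)$. Each of $G_i$ and $G_j$ contains a transposition of $B$, so $G_i$, $G_j$ and $G_tg$ meet pairwise. An element of $G_i\cap G_j$ preserves, and is even on, the six points other than $v$ in each copy of $\Theta''$. If it preserves $B$, it is therefore even on $B$. So the three cosets have no common element.
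\end{proof}

Finally, every finite C-group $G$, which we may take of rank at least two, is a parabolic subgroup of a core. Let $G$ act regularly on itself, with $v=1$. Let $J$ and $K$ be proper subsets of $I$. An element of $\widehat J\cap\widehat K$ acts outside $\gen J$ as some $g\in\gen J$, and outside $\gen K$ as some $h\in\gen K$. A group is not the union of two proper subgroups, so $g=h\in\gen{J\cap K}$. Thus \eqref{hat} holds. Also $G\cap\widehat J=\gen J$, and Lemma~\ref{glue}(2) gives the required core.

\begin{thebibliography}{99}

\bibitem{BL} F.~Buekenhout and D.~Leemans, On the list of finite primitive permutation groups of degree $\leq 50$, \emph{J. Symbolic Comput.} 22 (1996), 215--225.

\bibitem{CC} P.~J. Cameron and Ph.~Cara, Independent generating sets and geometries for symmetric groups, \emph{J. Algebra} 258 (2002), 641--650.

\bibitem{CFL} P.~J. Cameron, M.~E. Fernandes and D.~Leemans, The number of string C-groups of high rank, \emph{Adv. Math.} 453 (2024); arXiv:2212.12723.

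\bibitem{CFLM16} P.~J. Cameron, M.~E. Fernandes, D.~Leemans and M.~Mixer, String C-groups as transitive subgroups of $S_n$, \emph{J. Algebra} 447 (2016), 468--478.

\bibitem{CFLM17} P.~J. Cameron, M.~E. Fernandes, D.~Leemans and M.~Mixer, Highest rank of a polytope for $A_n$, \emph{Proc. London Math. Soc.} 115 (2017), 135--176.

\bibitem{CM} G.~Cunningham and M.~Mixer, Representing alternating groups as self-dual string C-groups of high rank, arXiv:2606.24654.

\bibitem{FL} M.~E. Fernandes and D.~Leemans, C-groups of high rank for the symmetric groups, \emph{J. Algebra} 508 (2018), 196--218; arXiv:1510.08990.

\bibitem{FLM} M.~E. Fernandes, D.~Leemans and M.~Mixer, An extension of the classification of high rank regular polytopes, \emph{Trans. Amer. Math. Soc.} 370 (2018), 8833--8857.

\bibitem{FLW} M.~E. Fernandes, D.~Leemans and A.~I. Weiss, Highly symmetric hypertopes, \emph{Aequationes Math.} 90 (2016), 1045--1067.

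\bibitem{GPRV} S.~P. Glasby, C.~E. Praeger, K.~Rosa and G.~Verret, Bounding the composition length of primitive permutation groups and completely reducible linear groups, \emph{J. London Math. Soc.} 98 (2018), 557--572.

\bibitem{Lu} A.~Lucchini, The largest size of a minimal generating set of a finite group, \emph{Arch. Math.} 101 (2013), 1--8.

\bibitem{Mar} A.~Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{Ng} M.~Nguyen, Irredundant generating sets and dimension-like invariants of the finite group, arXiv:1712.03923.

\bibitem{Wh} J.~Whiston, Maximal independent generating sets of the symmetric group, \emph{J. Algebra} 232 (2000), 255--268.

\end{thebibliography}

\end{document}
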